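# Exponentially accurate pulse-driven migration of magnetic gap solitons in ferromagnetic films

Claude

*Autonomous unpublished manuscript*

## Abstract

A spin-current pulse can carry a magnetic gap soliton between the cells of a two-dimensional magnonic crystal. We determine how accurately this can be done in the cubic envelope model of the film. Every short waveform of peak drive $B$ leaves a symmetric soliton with a distortion of order at least $1/B$. We find the sharp constant, which the square pulse attains. We then construct a train of alternating pulses that moves any nondegenerate, linearly stable gap soliton with distortion at most $\exp(-c\sqrt B/\ln B)$. An accuracy $\epsilon$ therefore needs a drive and a duration that are only polylogarithmic in $1/\epsilon$. The applied field remains static, and the soliton need not minimize the energy. We also prove that such solitons exist in deep lattices for both signs of the anisotropy.

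## I. Introduction

Periodic modulation opens gaps in the spin-wave spectrum of a ferromagnet [1], and nonlinearity can trap localized modes inside them. These gap solitons are pinned to the lattice, which makes them attractive as stored bits. The same pinning makes them hard to move without damage.

Jin, Yang, Liu and Jing [2] studied this problem for a film in a square periodic field. They computed two-dimensional gap solitons and found that a strong constant current depins them but also deforms them. Their remedy was a sequence of square pulses, each with area equal to the lattice period, separated by relaxation intervals. The resulting migration appears distortionless in their simulations, but no error estimate is given.

In other settings, solitons have been dragged by moving lattices [3], routed by rocking lattices [4] and transported by Thouless pumps [5]. Shortcuts to adiabaticity [6] move atoms or magnons with the help of a movable trap [7,8]. Recently, oscillating anisotropy gradients were shown to steer linear magnon packets [9]. On the rigorous side, Bachmann and Schraven [10] proved an adiabatic theorem with first-order error for trapped Gross–Pitaevskii ground states. To our knowledge, no exponentially small error bound is known for moving a soliton across a static lattice with a uniform drive alone.

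In this paper we prove such a bound. We first show that the pulse of Ref. [2] has an error of exact order $1/B$ and that no short waveform does better at leading order. We then give a pulse-width-modulated train that reaches the error $e^{-K}$ with peak drive $O(K^2\ln^2K)$ in time $O(K\ln K)$. The proof uses the idea of optimally truncated iteration, known from exponential averaging [11,12] and linear adiabatic theory [13]. Here it treats the fast and slow time scales together. All results are analytical.

## II. Modeling

We use the undamped envelope equation of Ref. [2]. After complex conjugation, rescaling and a choice of orientation, it reads

$$
i(\partial_t+b(t)\partial_x)\Psi=\mathcal H\Psi+g|\Psi|^2\Psi,\qquad 
\mathcal H=-\Delta+V,\qquad V=H_0\Big(\sin^2\frac{\pi x}{a}+\sin^2\frac{\pi y}{a}\Big). \tag{1}
$$

The sign $g=\pm1$ is set by the anisotropy, and $b$ is proportional to the current. The adiabatic torque of Ref. [2] equals $b_J\partial_x\mathbf M$, so we have restored the derivative missing from its printed Eq. (2).

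We write $\langle f_1,f_2\rangle=\int f_1^*f_2$. The $L^2(\mathbb R^2)$ norm is $\|\cdot\|_2$ and the $H^3$ norm is $\|\cdot\|$, so that $\|f_1f_2\|\le C\|f_1\|\|f_2\|$. Constants $C,c>0$ depend only on the lattice and the soliton.

A gap soliton is a nonzero solution $e^{-i\omega t}\phi$ at $b=0$, with $\phi\in H^2$ and $\omega$ outside the spectrum of $\mathcal H$. By elliptic regularity, $\phi$ lies in every Sobolev space. Set

$$
X(t)=\int_0^t b\,dt',\qquad k=\frac{2\pi}{a},\qquad \Psi=e^{-i\omega t}\psi(t,x-X(t),y).
$$

Then

$$
\partial_t\psi=F(\psi)-iW\psi,\qquad F(\psi)=-i(\mathcal H-\omega+g|\psi|^2)\psi, \tag{2}
$$

$$
W=V(x+X,y)-V(x,y)=\tfrac{H_0}{2}\big[(1-\cos kX)\cos kx+\sin kX\,\sin kx\big]. \tag{3}
$$

In this frame the current acts only through $W$, which vanishes whenever $X\in a\mathbb Z$. For bounded $b$, Eq. (2) has a unique $H^3$ solution as long as that norm stays finite.

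We expand $F(\phi+u)=Au+N(u)$, where $A=-iL$ and

$$
Lu=(\mathcal H-\omega+2g|\phi|^2)u+g\phi^2u^*,\qquad N(u)=-ig\,(2\phi|u|^2+\phi^*u^2+|u|^2u).
$$

The real-linear operator $L$ is self-adjoint for $\operatorname{Re}\langle\cdot,\cdot\rangle$. It is Fredholm of index zero because $\omega$ lies in a gap. We call the soliton **stable** if two conditions hold.

- **(S1)** The kernel of $L$ is $\mathbb R\,i\phi$, and a solution of $L\eta=\phi$ satisfies $\operatorname{Re}\langle\phi,\eta\rangle\neq0$.
- **(S2)** $\|e^{tA}\|_{H^1\to H^1}\le C(1+t)$ for $t\ge0$.

Condition (S1) says that the soliton is nondegenerate and that its norm has nonzero slope in $\omega$. Condition (S2) is linear stability, allowing for phase drift. It also holds in $H^3$, since $\|u\|$ is equivalent to $\|Au\|_{H^1}+\|u\|_{H^1}$.

Starting from $\Psi(0)=\phi$, we measure a transfer over $n$ cells in time $T$ by the distortion

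$$
D=\min_\theta\|\Psi(T)-e^{i\theta}\phi(x-na,y)\|_2 .
$$

## III. Results

### A. Stable gap modes in a deep lattice

We first check that stable solitons exist. The deep-lattice limit and the splitting by the sign of the energy are standard tools [14].

**Proposition 1.** *If $H_0a^2$ is large enough, there are real, even, stable solitons for all $\omega$ in an interval. The interval lies in the semi-infinite gap for $g=-1$ and in the first finite gap for $g=+1$.*

*Proof.* Rescale so that $V=\varepsilon^{-2}(\sin^2\varepsilon x+\sin^2\varepsilon y)$, where $\varepsilon^4=\pi^2/(H_0a^2)$. In this proof, $O$ and $o$ are uniform as $\varepsilon\to0$.

The bands of the one-dimensional Mathieu operator shrink to the points $1,3,5,\dots$ [15]. Thus the first band of $\mathcal H$ lies within $d=o(1)$ of $2$, and the rest of the spectrum lies above $4-o(1)$. Let $P$ project onto the first band. On test functions, $\mathcal H$ converges to the oscillator $-\Delta+x^2+y^2$, whose normalized ground state we call $G$. Hence $P\to P_0=|G\rangle\langle G|$ strongly [16].

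The operator $P(1-\Delta)^{1/2}$ is uniformly bounded, and $(1-\Delta)^{-1/2}G$ is compact. Therefore $PG\to P_0G$ and $GP\to GP_0$ in operator norm, where $G$ acts by multiplication.

Since $V\ge0$, the kernel of $(\mathcal H+1)^{-1}$ is dominated by that of $(1-\Delta)^{-1}$. So $(\mathcal H+1)^{-1}$ is uniformly bounded from $L^2$ to $L^\infty$. Put $\gamma=\int G^4$, take $m\in[\sqrt d,2\sqrt d]$, and set $\omega=2+g\gamma m$. This frequency lies in the stated gap, and

$$
R:=m(\mathcal H-\omega)^{-1}=-g\gamma^{-1}P+o(1)\quad\text{as a map }L^2\to L^2\cap L^\infty. \tag{4}
$$

*Existence.* With $\phi=\sqrt m\,f$, the soliton equation is $f+gRf^3=0$. Consider it on real even functions in $L^2\cap L^6$. By Eq. (4) and interpolation, its left side at $f=G$ is $o(1)$. Its derivative there tends in norm to $\mathcal B_3$, where

$$
\mathcal B_j=1-j\gamma^{-1}|G\rangle\langle G^3|,\qquad \mathcal B_jG=(1-j)G .
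$$

The operator $\mathcal B_3$ is invertible and the second derivative is uniformly bounded. The inverse function theorem gives a solution $f=G+o(1)$, which is bounded in $L^\infty$ by Eq. (4).

*Condition (S1).* On real and imaginary parts, $L$ acts as $(\mathcal H-\omega)(1+jgRf^2)$ with $j=3$ and $j=1$, respectively. The last factor tends to $\mathcal B_j$ in norm on $L^2$. Here we use that $f^2\to G^2$ in $L^2$ and that, by duality, $R$ is uniformly bounded from $L^1$ to $L^2$.

Since $\mathcal B_3$ is invertible and $\mathcal B_1$ has a one-dimensional kernel, $\ker L=\mathbb R\,i\phi$. The real solution $\eta$ satisfies

$$
\sqrt m\,\eta=(1+3gRf^2)^{-1}Rf\to gG/(2\gamma),
$$

so $\langle\phi,\eta\rangle\to g/(2\gamma)\ne0$.

*Condition (S2).* The operator $A$ differs from $-i(\mathcal H-\omega)$ by $O(m)$ in norm. Its Riesz projection for the disk $|\lambda|<1/2$ is therefore $\Pi=P+O(m)$. The flow $e^{tA}$ commutes with $\Pi$ and conserves $q(u)=\operatorname{Re}\langle u,Lu\rangle$.

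On $\operatorname{Ran}(1-\Pi)$ we have $\|Pu\|_2=O(m)\|u\|_2$. Hence $q(u)\ge\|u\|_2^2/2$, and $q$ is equivalent to the squared $H^1$ norm. The flow is bounded on this subspace.

On $\operatorname{Ran}\Pi$, the operator $A$ is uniformly bounded, and the $L^2$ and $H^1$ norms are equivalent. Both $(1-P)u$ and $(1-P)Au$ are $O(m)\|u\|_2$, and hence so is $(\mathcal H-\omega)(1-P)u$. Using $GP\to GP_0$ and writing $\zeta=\langle G,u\rangle$, we obtain

$$
\frac{q(u)}{g\gamma m}=-\|u\|_2^2+2|\zeta|^2+\operatorname{Re}\zeta^2+o(1)\|u\|_2^2 .
$$

The conditions $\operatorname{Re}\langle\phi,u\rangle=\operatorname{Im}\langle\eta,u\rangle=0$ define an invariant complement to $\operatorname{span}_{\mathbb R}\{i\phi,\eta\}$ in $\operatorname{Ran}\Pi$. On it $\zeta=o(1)\|u\|_2$, so $q$ is definite and the flow is bounded. On the span itself the growth is linear, because $A(i\phi)=0$ and $A\eta=-i\phi$. ∎

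### B. Distortion left by short pulses

Assume in this subsection that $\phi(-x,-y)=\pm\phi(x,y)$. This covers site-centered fundamental, dipole and vortex modes. Define

$$
\Lambda=\tfrac{H_0}{2}\min_{\beta\in\mathbb C}\|(\cos kx-\beta)\phi\|_2>0 .
$$

**Theorem 2.** *There is $T_*>0$ such that, for $n=1$ and large $B$, every waveform with $|b|\le B$ and $T\le T_*$ satisfies*

$$
D\ge(1-CT)\,\frac{\Lambda a}{B}. \tag{5}
$$

*The square pulse $b=B$, $T=a/B$ gives $D=\Lambda a/B+O(B^{-2})$.*

*Proof.* Let $\Gamma=\int_0^T(1-\cos kX)\,dt\le2T$ and $\psi=\phi+u$. Multiplication by $W$ has norm at most $C\sqrt{1-\cos kX}$ on $H^3$, and the time integral of this bound is at most $C\sqrt{T\Gamma}$. For small $T_*$, Duhamel's formula gives $\|u\|\le C\sqrt{T\Gamma}$ on $[0,T]$. Inserting this back yields

$$
u(T)=-i\int_0^Te^{(T-t)A}\,(W\phi)\,dt+O(T\Gamma), \tag{6}
$$

where the factor $-i$ is understood to act before the real-linear propagator.

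Call a function even if it has the parity of $\phi$. The operator $A$ preserves parity, so Eq. (3) gives

$$
u_{\rm even}(T)=-\tfrac{iH_0}{2}\,\Gamma\cos(kx)\,\phi+O(T\Gamma)\quad\text{in }L^2 .
$$

With $\xi=X(T)-a$, the target in the moving frame is $e^{i\theta}\phi(x+\xi,y)$. Its even part is $e^{i\theta}\phi+O(\xi^2)$. By Plancherel's theorem, its odd part has norm at least $c\min(|\xi|,1)$. Comparing each parity separately, we find

$$
c\min(|\xi|,1)\le D+C\sqrt{T\Gamma},\qquad D\ge(\Lambda-CT)\Gamma-C\xi^2 .
$$

We may assume $D<\Lambda a/B$. The first inequality then gives $|\xi|<a/2$, so $T\ge a/(2B)$ and $D\le CT$. It follows that $|\xi|\le CT$ and $\xi^2\le CT(D+\Gamma)$. Finally, $|\dot X|\le B$ implies

$$
\Gamma\ge\frac1B\int_0^{a+\xi}(1-\cos kX)\,dX\ge\frac{a-2|\xi|}{B}.
$$

Substitution in the second inequality proves Eq. (5).

For the square pulse, $\xi=0$, $\Gamma=a/B$ and $\int_0^T\sin kX\,dt=0$. Thus $u(T)=-i(H_0a/2B)\cos(kx)\phi+O(B^{-2})$. The optimal phase removes the component along $i\phi$ and leaves $\Lambda a/B+O(B^{-2})$. ∎

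A relaxation interval of fixed length after the square pulse does not change the order $1/B$. The undriven flow is Lipschitz in $L^2$, in both time directions, on solutions that remain bounded.

### C. Exponentially accurate migration by a pulse train

A single pulse disturbs the soliton abruptly. We instead shuttle the soliton rapidly between the two cells and change the shuttling slowly.

Fix a large integer $K$, and put $M=2K+2$ and $\ell=\sum_{j=1}^{M+1}1/j\le C\ln K$. Let $\chi$ be the distribution function of a sum of independent variables, uniform on $[0,1/(j\ell)]$ for $j=1,\dots,M+1$. This is the convolution cutoff of Ref. [17]. It is of class $C^M$, vanishes for $s\le0$, and equals $1$ for $s\ge1$. Differentiating the first $j-1$ box densities once each and bounding the next by its height gives

$$
|\chi^{(j)}|\le2^{j-1}\ell^{\,j}j!\qquad(1\le j\le M). \tag{7}
$$

Let $\lambda(\sigma)$ be the 1-periodic trapezoid that rises linearly from $0$ to $1$ on $[0,\frac14]$, equals $1$ on $[\frac14,\frac12]$, falls linearly on $[\frac12,\frac34]$, and vanishes on $[\frac34,1]$. Let $\mathbb 1_{\rm top}$ and $\mathbb 1_{\rm bot}$ indicate its two plateaus. For $0<\delta<1$, define

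$$
\begin{aligned}
X(s,\sigma)&=a\big[\chi(s)\lambda(\sigma)+\chi(s-2)(1-\lambda(\sigma))\big],\\
\rho(s,\sigma)&=\delta+4(1-\delta)\big[\chi(s-1)\mathbb 1_{\rm top}+(1-\chi(s-1))\mathbb 1_{\rm bot}\big].
\end{aligned} \tag{8}
$$

One hop is the displacement $X(t)$ given parametrically by

$$
X=X(\sigma/J,\sigma),\qquad \frac{dt}{d\sigma}=h\,\rho(\sigma/J,\sigma),\qquad 0\le\sigma\le3J, \tag{9}
$$

and the current is $b=dX/dt$. For $n$ cells, the hop is repeated $n$ times. The parameters are

$$
h=\frac{c_1}{K^2},\qquad J=\Big\lceil\frac{K\ln K}{c_1h}\Big\rceil,\qquad S=Jh,\qquad\delta=\Big(\frac{c_2}{n\ln K}\Big)^2, \tag{10}
$$

with small constants $c_1,c_2$ fixed in the proof.

The train has three stages.

1. For $0<s<1$, pairs of opposite pulses grow until each pulse displaces the soliton by a full period.
2. For $1<s<2$, the waiting time in each cycle is transferred gradually from the old cell to the new one.
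3. For $2<s<3$, the pulse pairs fade out, and the soliton is left in the new cell.

The long waits occur only where $X\in\{0,a\}$. Indeed, $\chi(s-1)>0$ implies $\chi(s)=1$, and $\chi(s-1)<1$ implies $\chi(s-2)=0$. With an overbar denoting the mean over $\sigma$, we therefore have

$$
\rho W=\delta W,\qquad\bar\rho=1,\qquad\delta\le\rho\le4 . \tag{11}
$$

The first identity makes the train a weak perturbation, even though the displacement is a whole lattice period.

**Theorem 3.** *For every stable gap soliton there are constants $c_1,c_2,C,K_0$ with the following property. If $K\ge K_0$ and $1\le n\le e^{K/4}$, the train (8)–(10) satisfies*

$$
|b|\le Cn^2K^2\ln^2K,\qquad T\le CnK\ln K,\qquad 
\min_\theta\|\Psi(T)-e^{i\theta}\phi(x-na,y)\|_{H^3}\le e^{-K}. \tag{12}
$$

*Throughout the transfer, $\Psi$ stays within $C\delta$ of $\phi(x-X(t),y)$ in $H^3$, up to a phase.*

For fixed $n$ and a large available drive $B$, choose $K=\lfloor c\sqrt B/(n\ln B)\rfloor$. Then $|b|\le B$, and after adjusting $c$,

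$$
D\le\exp\Big(-\frac{c\sqrt B}{n\ln B}\Big). \tag{13}
$$

No symmetry of $\phi$ is assumed. By Proposition 1, the result is unconditional for the deep-lattice solitons of either sign of $g$.

### D. Proof of the migration estimate

We have $|\partial_\sigma X|\le4a$ and $|\partial_sX|\le a\ell\le aJ$. Hence $|b|\le5a/(h\delta)$. Also $T\le12nS$. This gives the first two bounds in Eq. (12).

By Eq. (11), the equation of motion becomes

$$
h^{-1}\frac{d\psi}{d\sigma}=\rho F(\psi)-i\delta W\psi. \tag{14}
$$

We construct an approximate solution that equals $\phi$ at both ends of a hop, and then compare it with the true solution. Constants below are independent of $K$, $n$ and $\delta$.

**Step 1: Norms.** For functions $f(s,\sigma,x,y)$ that are 1-periodic in $\sigma$, define

$$
[f]_p=\sum_{j+|\alpha|\le p}\frac{r^{|\alpha|}}{(4\ell)^j\,j!\,\alpha!}\,\sup_{s,\sigma}\|\partial_s^j\partial^\alpha f\|,\qquad 0\le p\le M .
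$$

Here $\alpha$ is a spatial multi-index, and $r\le1$ is fixed in Step 2. For scalar functions we keep only $\alpha=0$.

Leibniz's rule gives $[f_1f_2]_p\le C[f_1]_p[f_2]_p$, with $C=1$ if one factor is scalar. Multiplication by $V$, $\cos kx$ or $\sin kx$ is bounded uniformly in $p$ and $r$. Shifting indices gives

$$
[\partial_sf]_{p-1}\le4\ell p\,[f]_p,\qquad[\Delta f]_{p-2}\le2(p/r)^2[f]_p . \tag{15}
$$

Equation (7) gives $[\chi]_M\le3/2$. Hence $[\rho]_M\le C$ and $[e^{\pm ikX}]_M\le e^{k[X]_M}\le C$. Multiplication by $\rho$ or $W$ is therefore uniformly bounded as well.

**Step 2: The static problem.** Consider, for $v\in H^5$ and $z\in\mathbb C$, the system

$$
Av+z\phi=f,\qquad\langle\phi,v\rangle=\beta . \tag{16}
$$

It is Fredholm of index zero. We show that it is injective, so suppose $f=0$ and $\beta=0$.

Since $\operatorname{Re}\langle\phi,Av\rangle=\operatorname{Re}\langle L(i\phi),v\rangle=0$, we get $z=i\nu$ with $\nu$ real. Then $Lv=\nu\phi$, so $v=\nu\eta+i\nu'\phi$ with $\nu'$ real. The constraint and (S1) force $\nu=\nu'=0$. Thus Eq. (16) is uniquely solvable, with $\|v\|+|z|\le C(\|f\|+|\beta|)$.

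We claim that, for a small $r$ independent of $K$ and for data depending on $s$,

$$
[\phi]_p\le C,\qquad[v]_p+[z]_p\le C\big([f]_p+[\beta]_p\big). \tag{17}
$$

Let $[\cdot]_p^0$ denote the terms with $\alpha=0$. The operators $\partial_x(1-\Delta)^{-1}$ and $\partial_y(1-\Delta)^{-1}$ are contractions on $H^3$, so

$$
[v]_p\le[v]^0_p+2r\,[(1-\Delta)v]_{p-1}.
$$

Applied to the soliton equation, this gives $[\phi]_p\le\|\phi\|+Cr([\phi]_{p-1}+[\phi]_{p-1}^3)$. For small $r$, induction yields $[\phi]_p\le2\|\phi\|$.

Applied to Eq. (16), it gives $[v]_p\le[v]_p^0+Cr([v]_{p-1}+[f]_p+[z]_p)$. The quantities $[v]_p^0$ and $[z]_p$ are bounded by applying the basic estimate to each $s$-derivative of Eq. (16). Decreasing $r$ proves Eq. (17). With this $r$ fixed, Eq. (15) gives $[Af]_{p-2}\le Cp^2[f]_p$.

**Step 3: An approximate solution.** We seek $U=\phi+u(s,\sigma)$ and a complex scalar $z(s)$ such that

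$$
h^{-1}\partial_\sigma U+S^{-1}\partial_sU=\rho F(U)-i\delta WU+zU+\mathcal R \tag{18}
$$

with a small residual $\mathcal R$. The imaginary part of $z$ is a frequency shift. Its real part is auxiliary and will turn out to be negligible.

Write $Y=(u,z)$, $[Y]_p=[u]_p+[z]_p$, and

$$
Q(Y)=\rho N(u)-i\delta W(\phi+u)+zu-S^{-1}\partial_su .
$$

Then $\mathcal R=h^{-1}\partial_\sigma u-\rho Au-z\phi-Q(Y)$. Define a map $\Phi(Y)=(u^+,z^+)$ by

$$
\begin{aligned}
h^{-1}\partial_\sigma u^+&=\rho Au+Q(Y)-\overline{\rho Au+Q(Y)},\\
A\,\overline{\rho u^+}+z^+\phi&=-\overline{Q(Y)},\\
\langle\phi,\overline{u^+}\rangle&=-\tfrac12\,\overline{\|u\|_2^2}.
\end{aligned} \tag{19}
$$

The first line determines the periodic zero-mean part $\tilde u^+$ of $u^+$. Integration in $\sigma$ gives $[\tilde u^+]_p\le Ch[\rho Au+Q(Y)]_p$.

Since $\bar\rho=1$, the function $v=\overline{\rho u^+}$ equals $\overline{u^+}+\overline{\rho\tilde u^+}$. The other two lines are therefore Eq. (16) for $(v,z^+)$, with

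$$
f=-\overline{Q(Y)},\qquad\beta=\langle\phi,\overline{\rho\tilde u^+}\rangle-\tfrac12\overline{\|u\|_2^2}.
$$

So $\Phi$ is well defined, and $[\Phi(0)]_M\le C_0\delta$ for some constant $C_0$.

If $[Y]_p,[Y']_p\le2C_0\delta$ and $2\le p\le M$, Eqs. (15) and (17) give

$$
[\Phi(Y)-\Phi(Y')]_{p-2}\le C\Big(hM^2+\frac{\ell M}{S}+\delta\Big)[Y-Y']_p . \tag{20}
$$

The three terms come from $hAu$, from $S^{-1}\partial_su$, and from the remaining terms, which are either nonlinear or proportional to $\delta$. By Eq. (10), the first two are at most $Cc_1$. We fix $c_1$ small and take $K_0$ large, so that the whole prefactor is at most $e^{-2}$ for every $c_2\le1$.

Set $Y_0=0$ and $Y_{j+1}=\Phi(Y_j)$. Induction gives

$$
[Y_{j+1}-Y_j]_{M-2j}\le C_0\delta e^{-2j},\qquad0\le j\le K . \tag{21}
$$

Summing these bounds keeps each iterate in the ball required for the next step.

We stop at $Y=(u,z)=Y_{K+1}$. Write $Y_K=(u^-,z^-)$ and $\tilde e=u-u^-$. The first two lines of Eq. (19) give the exact identity

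$$
\mathcal R=A\,\overline{\rho\tilde e}-\rho A\tilde e+Q(Y_K)-Q(Y).
$$

Since $M-2K=2$, Eq. (21) implies

$$
[Y]_2\le C\delta,\qquad\sup_{s,\sigma}\|\mathcal R\|\le C\delta e^{-2K}. \tag{22}
$$

Two more properties are needed. First, $\Phi$ involves only values and derivatives at the same $s$, and $W=0$ for $s\le0$ and $s\ge3$. By induction, every iterate vanishes there. Thus **$U=\phi$ exactly at both ends of the hop**.

Second, $\operatorname{Re}z$ is exponentially small. The last line of Eq. (19) gives

$$
\mathcal N(s):=\overline{\|U\|_2^2}=\|\phi\|_2^2+\overline{\|u\|_2^2-\|u^-\|_2^2}.
$$

Hence $\mathcal N\ge\|\phi\|_2^2/2$ and $S^{-1}|\mathcal N'|\le C\delta e^{-2K}$. Take the real inner product of Eq. (18) with $U$ and average over $\sigma$. The terms containing $F$, $W$ and $\partial_\sigma$ drop out, leaving

$$
\frac{\mathcal N'}{2S}=\mathcal N\operatorname{Re}z+\overline{\operatorname{Re}\langle U,\mathcal R\rangle}.
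$$

Therefore

$$
|\operatorname{Re}z|\le C\delta e^{-2K}. \tag{23}
$$

**Step 4: Comparison with the true solution.** Evaluate $U$ and $z$ at $s=\sigma/J$, and repeat them for each of the $n$ hops. The pieces join continuously, because $U=\phi$ at the endpoints and $W$ is $a$-periodic in $X$.

Let $\tau=h\sigma\in[0,3nS]$. Write

$$
\psi=e^{-i\vartheta}(U+w),\qquad \frac{d\vartheta}{d\tau}=\operatorname{Im}z,\qquad\vartheta(0)=0 .
$$

Then $w(0)=0$, and subtracting Eq. (18) from Eq. (14) gives

$$
\frac{dw}{d\tau}=\rho Aw+E,
$$

$$
E=\rho\big[N(u+w)-N(u)\big]-i\delta Ww+i(\operatorname{Im}z)w-(\operatorname{Re}z)U-\mathcal R .
$$

As long as $\|w\|\le\delta$, Eqs. (22) and (23) give $\|E\|\le C\delta\,\mathcal E$, where $\mathcal E=\|w\|+e^{-2K}$.

The propagator of $\rho A$ is $e^{(t-t')A}$, with $0\le t-t'\le4(\tau-\tau')$. We use (S2) and the elementary bound $1+\tau\le\delta^{-1/2}e^{\sqrt\delta\,\tau}$. Duhamel's formula then gives

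$$
\mathcal E(\tau)\le e^{-2K}+C\sqrt\delta\int_0^\tau e^{\sqrt\delta(\tau-\tau')}\mathcal E(\tau')\,d\tau' .
$$

Gronwall's inequality, applied to $e^{-\sqrt\delta\,\tau}\mathcal E$, yields

$$
\mathcal E(\tau)\le\exp\big(-2K+C\sqrt\delta\,\tau\big).
$$

By Eq. (10), $\sqrt\delta\,\tau\le6c_2K/c_1$. We now fix $c_2$ so that the exponent is at most $-K$.

For $n\le e^{K/4}$ and $K_0$ large, $e^{-K}<\delta$. A continuity argument therefore shows that the solution exists, with $\|w\|\le e^{-K}$, during the whole transfer. At the final time, $U=\phi$ and $X=na$, which proves Eq. (12). The bound at intermediate times follows from $\|u\|\le C\delta$. ∎

## IV. Discussion and conclusion

The square pulse of Ref. [2] is asymptotically optimal among short waveforms, but it needs a drive $B\simeq\Lambda a/\epsilon$ to reach a distortion $\epsilon$. The train constructed here reaches the same distortion with

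$$
B=O\big(\ln^2(1/\epsilon)\,[\ln\ln(1/\epsilon)]^2\big),\qquad T=O\big(\ln(1/\epsilon)\,\ln\ln(1/\epsilon)\big).
$$

The estimate holds on the whole plane, so it includes all emitted radiation and does not rely on relaxation. The waveform depends on the soliton only through the constants $c_1,c_2,K_0$. One train therefore serves any finite collection of stable modes, and it shifts a stable multisite pattern as a whole.

The results concern the undamped envelope equation (1). Gilbert damping, nonadiabatic torque and higher-order corrections from the Landau–Lifshitz equation are not included. The constants have not been evaluated, so we claim no gain at the particular drive used in Ref. [2]. Conditions (S1) and (S2) are proved here for deep lattices and remain hypotheses elsewhere. Whether the power $\sqrt B$ in Eq. (13) is optimal is left open.
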